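\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tsum}{\sideset{}{^\circ}\sum}
\newcommand{\dg}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Universality for Cooperative Motion without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
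\keywords{recursive distributional equations, non-monotone finite difference schemes, porous medium equation, local limit theorem}
\subjclass[2020]{Primary: 60F05, 60K35; Secondary: 35K65, 65M12}

\begin{abstract}
We prove a universality theorem for recursive distributional equations on $\Z^d$ in which $m+1$ independent copies of a walker interact when they are close. If the interaction is translation invariant, of finite range, doubly stochastic, centred and irreducible, then from every initial law the rescaled probability mass function converges uniformly to a Barenblatt profile with an explicit diffusion matrix. The same holds for all nearby centred interactions. Earlier limit theorems of this kind rely on a comparison principle, which is not available here. We replace it by entropy dissipation and a large-scale regularity theory for non-monotone finite difference schemes. For schemes with a two-point flux, we show that our dissipation condition is also necessary.
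\end{abstract}

\maketitle

\section{Introduction}

In symmetric cooperative motion \cite{HRW,SCM1,ABCL}, a walker on $\Z^d$ takes a simple random walk step when $m$ independent copies of itself stand on its site, and otherwise waits. We study the recursive distributional equations (RDEs) obtained when this interaction is replaced by a general local one.

Fix integers $d,m\ge1$ and set
\[
k:=m+1,\qquad \beta:=\frac1{dm+2}.
\]
A \emph{configuration} is a $k$-tuple $\bx=(x_1,\dots,x_k)$ of points of $\Z^d$. We write $\bar\bx$ for its centre of mass, $\bx+z$ for its translate by $z\in\Z^d$, and $\dg z:=(z,\dots,z)$. A \emph{rule} of range $R$ is a Markov kernel $P$ on configurations with two properties. First, $P(\bx+z,\by+z)=P(\bx,\by)$. Second, if $\bx\ne\by$ and $P(\bx,\by)>0$, then the $2k$ points of $\bx$ and $\by$ are within $\ell^\infty$-distance $R$ of one another.

Given the law of $X^n$, let $\mathbf X$ consist of $k$ independent copies of $X^n$, sample $\mathbf Y$ from $P(\mathbf X,\cdot)$, and set
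\begin{equation}\label{e.rde}
X^{n+1}\overset{d}{=}Y_I,\qquad I\text{ independent and uniform in }\{1,\dots,k\}.
\end{equation}
There is an equivalent description on the complete $k$-ary tree of height $n$. Put independent copies of $X^0$ on the leaves, and let each internal node apply \eqref{e.rde} to the values of its children. The value at the root has the law of $X^n$.

We write $\sum^\circ$ for the sum over pairs $\bx\ne\by$ with $x_1=0$, that is, over transitions modulo translation. The \emph{graph} of a nonnegative matrix joins $\bx$ and $\by$ if the $(\bx,\by)$ entry or the $(\by,\bx)$ entry is positive.

\begin{dfn}
A rule $P$ is \emph{centred} if $\sum^\circ P(\bx,\by)(\bar\by-\bar\bx)=0$. It is \emph{balanced} if it is doubly stochastic, that is, $\sum_\bx P(\bx,\by)=1$ for all $\by$. It is \emph{irreducible} if
\begin{itemize}
\item[(I1)] $\dg0$ is connected to every $\dg z$ in the graph of $P$, and
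\item[(I2)] $\dg0$ is connected to some $\dg z$ with $z\neq0$ in the graph of $PP^{\mathsf T}$.
\end{itemize}
\end{dfn}

Condition (I1) excludes confinement to a sublattice, and (I2) excludes the deterministic motion of a point mass. If $P$ is symmetric or has positive diagonal, then (I2) follows from (I1). Every symmetric $P$ is centred and balanced. Our main result is the following.

\begin{thm}\label{t.main}
Let $P$ be a centred, balanced and irreducible rule of range $R$. Then the matrix
\begin{equation}\label{e.Abal}
A:=\frac12\tsum P(\bx,\by)\,(\bar\by-\bar\bx)(\bar\by-\bar\bx)^{\mathsf T}
\end{equation}
is positive definite, and for every law of $X^0$,
\begin{equation}\label{e.llt}
\lim_{n\to\infty}\ \sup_{x\in\Z^d}\Big|n^{d\beta}\,\mathbf P\{X^n=x\}-\bar u_A(n^{-\beta}x,1)\Big|=0,
\end{equation}
where $\bar u_A$ is defined in \eqref{e.baren}. In particular, $n^{-\beta}X^n$ converges in distribution to a random variable with density $\bar u_A(\cdot,1)$.

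Moreover, there is $\delta>0$ such that these conclusions hold for every centred rule $P'$ of range $R$ with $\sup|P'-P|\le\delta$, balanced or not, with $A$ given by \eqref{e.Arule}.
\end{thm}

Here
\begin{equation}\label{e.baren}
\bar u_A(x,t):=t^{-d\beta}\Big(C_A-\frac{m\beta}{2(m+1)}\,t^{-2\beta}\,x\cdot A^{-1}x\Big)_+^{1/m},
\end{equation}
with $C_A$ chosen to give total mass one. This is the ZKB/Barenblatt solution \cite{Vaz} of the porous medium equation (PME)
\begin{equation}\label{e.pme}
\partial_tu=\Delta_A(u^{k}),\qquad \Delta_A:=\sum_{i,l}A_{il}\partial_i\partial_l .
\end{equation}

The simplest examples are cooperative motions in which the walkers need only be near one another.

\begin{cor}\label{c.coop}
Let $K:(\Z^d)^k\to[0,1]$ be invariant under translations and under permutations of its arguments. Assume that $K(\dg0)>0$ and that $K$ vanishes on configurations of large diameter. Let $\nu$ be a finitely supported law with mean zero whose support generates $\Z^d$. Suppose that $X^{n+1}$ is obtained from $X^n$ by adding an independent $\nu$-distributed step with probability $K(X^n,X^{n,1},\dots,X^{n,m})$, where the $X^{n,l}$ are independent copies of $X^n$. Then \eqref{e.llt} holds for every initial law, with
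\[
A=\frac12\Cov(\nu)\sum_{\bx:\,x_1=0}K(\bx).
\]
\end{cor}

Symmetric cooperative motion is the case in which $K$ is the indicator of the diagonal and $\nu$ is uniform on $\{\pm e_i\}$. For that model, convergence in distribution was proved in \cite{HRW} for $d=m=1$, and in \cite{SCM1} for $d=1$ and real $m>0$. Addario-Berry, Barill, Cairns and Lin \cite{ABCL} proved it for $d\ge2$, real $m\geq1$ and deterministic $X^0$. Their paper is our starting point.

In dimension one, Morfe \cite{Morfe} and Chen, Duquesne and Shi \cite{CDS} obtained the same limit for a class of order-preserving binary RDEs, which includes the resistance of the critical series-parallel graph. Their variables are real valued and their interactions may have unbounded range, so their theorems are not special cases of ours. To our knowledge, Theorem \ref{t.main} is the first universality theorem for such equations in dimensions $d\ge2$, and the first whose proof needs no form of monotonicity. We do not treat rules with drift (see \cite{ACM} for $d=1$), and we obtain no rate in \eqref{e.llt}.

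\subsection{Recursive Distributional Equations and Non-monotone Schemes}

Let $p_n(x):=\mathbf P\{X^n=x\}$ and $u^\bx:=\prod_lu(x_l)$. Then \eqref{e.rde} reads $p_{n+1}=p_n+Q(p_n)$, where
\begin{equation}\label{e.Qrule}
Q(u)(x)=\frac1k\sum_{\bx\neq\by}u^\bx P(\bx,\by)\sum_{l=1}^k\big(\one_{\{y_l=x\}}-\one_{\{x_l=x\}}\big).
\end{equation}
All the works cited above use that such a recursion, or the one for the distribution function, preserves order, at least once the atoms are small. This gives barriers, $L^1$-contraction and a maximum principle.

These tools are lost when walkers on different sites interact. Take $m=1$ in Corollary \ref{c.coop} and suppose that $K(0,z)>0$ for some $z\ne0$. At $u=a\one_{\{0\}}$ with $a>0$,
\[
\frac{\partial Q(u)(0)}{\partial u(z)}=-aK(0,z)\big(1-\nu(0)-\nu(-z)\big)<0 .
\]
So the recursion is not monotone, however small $a$ is. For $d\ge2$, there is also no closed recursion of the one-dimensional kind for a distribution function.

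We use instead a different property of $Q$, which makes sense for a general class of finite difference schemes. In the rest of this subsection and in Sections \ref{s.prelim}--\ref{s.conv}, $m\ge1$ may be any real number, except when we speak of rules.

\begin{dfn}\label{d.scheme}
A \emph{scheme} of range $R\geq 1$ is a map on functions $u:\Z^d\to[0,\infty)$ of the form
\[
Q(u)(x)=\sum_{i=1}^d\big[J_i(u)(x-e_i)-J_i(u)(x)\big],\qquad J_i(u)(x)=\Phi_i\big((u(x+z))_{\|z\|\le R}\big).
\]
Here $\|\cdot\|$ is the $\ell^\infty$-norm. Each $\Phi_i$ is continuous on the nonnegative orthant, homogeneous of degree $k$, of class $C^2$ near $\one=(1,\dots,1)$, and satisfies $\Phi_i(\one)=0$. The \emph{diffusion matrix} of $Q$ is the symmetric matrix $A$ with
\begin{equation}\label{e.Ascheme}
\xi\cdot A\xi=-\frac1k\sum_{i,z}\partial_z\Phi_i(\one)\,(\xi\cdot e_i)(\xi\cdot z).
\end{equation}
A \emph{solution} is a sequence of probability mass functions with $p_{n+1}=p_n+Q(p_n)$. The scheme is \emph{dissipative} if there are $\theta\in(0,1]$ and $c_0>0$ such that, for all finitely supported $u\geq 0$,
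\begin{equation}\label{e.diss}
\sum_xu(x)^\theta\,Q(u)(x)\le-c_0\sum_x\big|\nabla (u^{(k+\theta)/2})(x)\big|^2 ,
\end{equation}
where $\nabla_if(x):=f(x+e_i)-f(x)$.
\end{dfn}

Inequality \eqref{e.diss} says that a single R\'enyi entropy is produced at the same rate as for the PME, up to a constant. Our second result is that this is enough.

\begin{thm}\label{t.scheme}
Let $Q$ be a dissipative scheme. Then $A$ is positive definite, and there are $\ve_0,C>0$ such that every solution with $\|p_0\|_\infty\le\ve_0$ has the following properties.
\begin{enumerate}
\item[(i)] $\big|\sum_x\vp(x)(p_n(x)-p_0(x))\big|\le C\|\nabla\vp\|_\infty\, n^\beta$ for all $n$ and all bounded $\vp:\Z^d\to\R$.
\item[(ii)] $\|p_n\|_\infty\le Cn^{-d\beta}$ for all $n\ge1$.
\item[(iii)] $\sup_x|n^{d\beta}p_n(x)-\bar u_A(n^{-\beta}x,1)|\to0$ as $n\to\infty$.
\end{enumerate}
\end{thm}

Along the way we prove that dissipative schemes converge to the PME from arbitrary probability measures as initial data (Theorem \ref{t.measure}). In \cite{ABCL}, this was shown for the scheme of cooperative motion and a Dirac mass.

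One might expect a positive definite diffusion matrix to suffice in Theorem \ref{t.scheme}. It does not. Call $Q$ an \emph{edge scheme} if $J_i(u)(x)=\Phi(u(x),u(x+e_i))$ for a single function with $\Phi(a,b)=-\Phi(b,a)$. In this class dissipativity is exactly the right hypothesis.

\begin{thm}\label{t.sharp}
Let $Q$ be an edge scheme with positive definite diffusion matrix. If $Q$ is not dissipative, then it has stationary solutions with $\|p_0\|_\infty$ arbitrarily small. In every dimension this happens for the scheme of some centred irreducible rule with $m=4$. In particular, the word ``balanced'' cannot be deleted from Theorem \ref{t.main}.
\end{thm}

\subsection{Ideas and Challenges in the Proofs}

For a balanced rule, the Shannon entropy of $X^n$ increases. This is Boltzmann's $H$-theorem under the doubly stochastic condition of Stueckelberg \cite{St}. The related observation that nonlinear diffusions keep their entropy when particles are made to jump together is due to Daus, Desvillettes and Dietert \cite{DDD}. Dietert and Moussa \cite{DM} used it to pass from nonlocal to local cross-diffusion systems on bounded domains. See also \cite{React} for a derivation of the PME on the torus from lattice reaction systems.

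We show that the $H$-theorem improves to \eqref{e.diss} for small $\theta$. The improved inequality survives perturbation of the rule, and it needs no assumption on the tails of $X^0$. Nash's argument \cite{Nash} then gives the correct decay of $\sum_xp_n(x)^{1+\theta}$, and Theorem \ref{t.scheme}(i) follows.

The main difficulty is to obtain pointwise information. We control only one entropy, so neither Moser's iteration over powers nor De Giorgi's iteration over level sets is available. We first localize \eqref{e.diss} to a Caccioppoli inequality around an arbitrary constant, much as Evans \cite{Ev} localizes quasiconvexity. We then adapt the compactness method of Avellaneda and Lin \cite{AL} to the intrinsic cylinders of DiBenedetto and Friedman \cite{DF}.

On any large cylinder, a solution of the scheme is close to a solution of the PME. On a smaller cylinder, therefore, either its size has halved or it is nearly a positive constant. In the second case it is close to a solution of the heat equation, and it stays nearly constant on all smaller cylinders. Iterating down to the lattice scale gives Theorem \ref{t.scheme}(ii). The same iteration upgrades convergence in $L^1$ to the uniform convergence in (iii).

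\subsection{Outline of the Paper}

Section \ref{s.prelim} collects notation and basic facts. Parts (i), (ii) and (iii) of Theorem \ref{t.scheme} are proved in Sections \ref{s.decay}, \ref{s.reg} and \ref{s.conv}. Section \ref{s.rules} treats balanced rules and proves Theorem \ref{t.main} and Corollary \ref{c.coop}. Section \ref{s.sharp} proves Theorem \ref{t.sharp}.

\section{Notation, Terminology, and Basic Properties}\label{s.prelim}

\subsection{Notation}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the scheme. We write $f\asymp g$ if $cg\le f\le Cg$. The adjoint of $\nabla$ is $\nabla^*F(x)=\sum_i[F_i(x-e_i)-F_i(x)]$, so $Q=\nabla^*J$ and $\sum fQ(u)=\sum\nabla f\cdot J(u)$.

Let $\Lambda:=\{z\in\Z^d:\|z\|\le R+1\}$. For $u\ge0$, put
\[
M_x:=\max_{x+\Lambda}u,\qquad \omega_x:=1-M_x^{-1}\min_{x+\Lambda}u\in[0,1],
\]
with $\omega_x=0$ if $M_x=0$. Given $\theta\in(0,1]$, put
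\[
s:=1+\theta,\qquad \kappa:=k+\theta,\qquad v:=u^{\kappa/2},\qquad D_x=D_x(u):=M_x^\kappa\omega_x^2 .
\]
Note that $s\le2<\kappa$ and $k-\theta\ge1$. We have
\begin{equation}\label{e.D}
D_x\asymp\big(\osc_{x+\Lambda}v\big)^2,\qquad \sum_xD_x\asymp\sum_x|\nabla v(x)|^2,\qquad M_x^k\omega_x=M_x^{(k-\theta)/2}D_x^{1/2}.
\end{equation}

The relative entropy $h(u):=u^s-1-s(u-1)$ satisfies $h\asymp(u-1)^2\asymp(v-1)^2$ on $[0,2]$, and $h\asymp u^s$ on $[2,\infty)$. With $\sigma:=2s/\kappa<2$, it follows that
\begin{equation}\label{e.h}
\begin{gathered}
c\min\{|v-1|^2,|v-1|^\sigma\}\le h(u)\le C|v-1|^2,\\
h(u)\ge c\min\{|u-1|^2,|u-1|\}.
\end{gathered}
\end{equation}

\subsection{Schemes and Rules}

Let $a_{i,z}:=k^{-1}\partial_z\Phi_i(\one)$. Euler's identity and $\Phi_i(\one)=0$ give $\sum_za_{i,z}=0$. Let $\cL f$ be $\nabla^*$ applied to the vector field $\big(\sum_za_{i,z}f(\cdot+z)\big)_{i\le d}$. Thus $k\cL$ is the derivative of $Q$ at the constant function $1$.

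\begin{lem}\label{l.expand}
For every scheme there is a constant $C_Q$ such that
\begin{equation}\label{e.Jbd}
|J(u)(x)|+|Q(u)(x)|\le C_QM_x^k\omega_x .
\end{equation}
Moreover, $Q(u)=\cL(u^k)+\nabla^*F(u)$, where $|F(u)(x)|\le CM_x^k\omega_x^2$. For smooth $\vp:\R^d\to\R$, the difference $|\cL^*\vp-\Delta_A\vp|$ is at most $C$ times the supremum of the third derivatives of $\vp$.
\end{lem}

\begin{proof}
By homogeneity, assume $M_x=1$. For small $\omega_x$, Taylor's theorem gives
\[
J_i(u)(x)=\sum_za_{i,z}\big(u(x+z)^k-1\big)+O(\omega_x^2)=\sum_za_{i,z}\,u(x+z)^k+O(\omega_x^2).
\]
The same estimate holds when $\omega_x$ is bounded below, because $\Phi_i$ is bounded on the unit cube. It also holds for $J_i(u)(x-e_i)$, with the obvious shift. This proves the first two claims. For the last, expand $\cL^*\vp(y)=\sum_{i,z}a_{i,z}\nabla_i\vp(y-z)$ around $y$, and use $\sum_za_{i,z}=0$ and \eqref{e.Ascheme}.
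\end{proof}

\begin{lem}\label{l.rule}
If $P$ is a centred rule of range $R$, then \eqref{e.Qrule} is a scheme of range $R$. The $\Phi_i$ are polynomials whose coefficients are linear in $P$, and
\begin{equation}\label{e.Arule}
\xi\cdot A\xi=\frac1{2k}\tsum P(\bx,\by)\sum_{l=1}^k\Big[\big(\xi\cdot(y_l-\bar\bx)\big)^2-\big(\xi\cdot(x_l-\bar\bx)\big)^2\Big].
\end{equation}
If $P$ is also balanced, this agrees with \eqref{e.Abal}.
\end{lem}

\begin{proof}
Join $x_l$ to $y_l$ by the shortest lattice path that changes the coordinates in order. Define $J_i(u)(x)$ as the sum, over $\bx\ne\by$ and $l$, of $k^{-1}u^\bx P(\bx,\by)$ times the signed number of steps of this path from $x$ to $x+e_i$. Then $Q=\nabla^*J$, and $J(u)(x)$ involves only sites within distance $R$ of $x$. Also $\Phi_i(\one)=\sum^\circ P(\bx,\by)(\bar\by-\bar\bx)\cdot e_i=0$.

Take $\vp(x)=(\xi\cdot x)^2$, so that $\cL^*\vp=2\xi\cdot A\xi$. Differentiate \eqref{e.Qrule} at $u\equiv1$ in the direction $\one_{\{0\}}$ and use translation invariance. This gives
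\[
k\,\cL^*\vp(0)=\frac1k\tsum P(\bx,\by)\sum_{l,l'}\big[\vp(y_l-x_{l'})-\vp(x_l-x_{l'})\big].
\]
The bracket is affine in $x_{l'}$, so $x_{l'}$ may be replaced by $\bar\bx$. This proves \eqref{e.Arule}.

Let $V(\bx):=k^{-1}\sum_l(\xi\cdot(x_l-\bar\bx))^2$. Then \eqref{e.Arule} equals
\[
\frac12\tsum P(\bx,\by)\big[(\xi\cdot(\bar\by-\bar\bx))^2+V(\by)-V(\bx)\big].
\]
If $P$ is balanced, then $\sum_{\by\ne\bx}P(\bx,\by)=\sum_{\by\neq\bx}P(\by,\bx)$ for each $\bx$. Since $V$ is translation invariant, the terms in $V$ cancel.
\end{proof}

\subsection{Dissipativity}

From here until the end of Section \ref{s.conv}, $Q$ is a dissipative scheme. By \eqref{e.D} and \eqref{e.diss}, there is $c_1=c_1(d,m,R,\theta,c_0)>0$ such that
\[
g_x(u):=\nabla(u^\theta)(x)\cdot J(u)(x)+c_1D_x(u)
\]
satisfies $\sum_xg_x(u)\le0$ for finitely supported $u\ge0$. The quantity $g_x(u)$ depends only on the values of $u$ on $x+\Lambda$. Since $|\nabla(u^\theta)(x)|\le CM_x^\theta\omega_x$, we have $|g_x|\le CD_x$.

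\begin{lem}\label{l.g}
We have $\sum_xg_x(u)\le0$ whenever $u\ge0$ is summable, or $u\geq 0$ and $u-1$ has finite support. The matrix $A$ is positive definite.
\end{lem}

\begin{proof}
The summable case follows by truncation and dominated convergence. Suppose $u-1$ has finite support. Fix a cube that contains this support together with a margin of width $2R+2$. Tile a larger cube by $\ell^d$ copies of the restriction of $u$ to the first one, and extend by zero. The resulting function gives $\ell^d\sum_xg_x(u)+O(\ell^{d-1})\le0$. Let $\ell\to\infty$.

Now take $u=1+\ve\psi$ with $\psi$ finitely supported, and let $\ve\to0$. At order $\ve^2$ we get $\sum\psi\cL\psi\le-c\sum|\nabla\psi|^2$. Take $\psi=\vp(\cdot/\ell)$ with $\vp\in C_c^\infty(\R^d)$ and let $\ell\to\infty$. This gives $\int\vp\Delta_A\vp\le-c\int\sum_i(\partial_i\vp)^2$ for all such $\vp$, which implies $A\ge cI$.
\end{proof}

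The next lemma controls the error due to discrete time.

\begin{lem}\label{l.step}
There is $\ve_1\in(0,\frac14]$, depending only on $d,m,R,\theta,c_0$ and $C_Q$, with the following property. If $\tau>0$, $u\ge0$, $u':=u+\tau Q(u)\ge0$ and $\tau\|u\|_\infty^m\le\ve_1^m$, then at every site
\[
(u')^s-u^s\le s\tau\, u^\theta Q(u)+\tfrac14c_1\tau D .
\]
\end{lem}

\begin{proof}
If $a\geq 0$ and $a+b\ge0$, then $(a+b)^s-a^s-sa^\theta b\le\min\{|b|^s,a^{s-2}b^2\}$. The first bound holds because $t\mapsto t^\theta$ is $\theta$-H\"older with constant one. The second follows from $(1+t)^s\le(1+t)(1+\theta t)$ for $t\geq-1$.

Apply this with $a=u(x)$ and $b=\tau Q(u)(x)$, and use \eqref{e.Jbd}. If $\omega_x\ge\frac12$, the first bound is at most $C\tau(\tau M_x^m)^\theta D_x$. If $\omega_x<\frac12$, then $a\ge M_x/2$, and the second bound is at most $C\tau(\tau M_x^m)D_x$. Choose $\ve_1$ small.
\end{proof}

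We call a solution \emph{small} if $\|p_n\|_\infty\le\ve_1$ for all $n$. We set $\ve_0:=\ve_1^{s/\theta}$.

\subsection{The Porous Medium Equation}

A \emph{distributional solution} of \eqref{e.pme} is a function $u\ge0$ with $u^k\in L^1_{\rm loc}$ that satisfies the equation in the sense of distributions. We use the following classical facts. They are usually stated for $A=I$, and the general case follows by a linear change of variables.

\begin{thm}\label{t.pme}
Let $k>1$ and let $A$ be positive definite.
\begin{enumerate}
\item[(a)] \cite{DK93} Every distributional solution has a continuous version.
\item[(b)] \cite{DK86,DF}, \cite[Chapter 1]{DaK} Let $u$ be a continuous distributional solution on $\{\|x\|<2\}\times(-\frac12,0)$ with $\sup_t\int_{\|x\|<2} u(x,t)\,dx\le L$. On $\{\|x\|\le1\}\times[-\frac14,0)$, the function $u$ has a bound and a modulus of continuity that depend only on $d,k,A,L$.
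\item[(c)] \cite{DK84}, \cite[Chapter 13]{Vaz} Two continuous distributional solutions on $\R^d\times(0,\infty)$ coincide if they have the same initial trace, meaning the same vague limit as $t\downarrow0$. The solution with trace $\delta_0$ is $\bar u_A$.
\end{enumerate}
\end{thm}

\section{The proof of Theorem \ref{t.scheme}(i): Decay of the Entropy}\label{s.decay}

Write $\cD(p):=\sum_xD_x(p)$. We begin with a Nash inequality.

\begin{lem}\label{l.nash}
For every probability mass function $p$ and every $q\in[1,\kappa]$,
\[
\sum_xp(x)^q\le C\,\cD(p)^{d\beta(q-1)/(1+d\beta\theta)} .
\]
\end{lem}

\begin{proof}
Partition $\Z^d$ into cubes of side $\ell\geq 1$. On a cube of mass $\pi$, a median of $p$ is at most $2\pi\ell^{-d}$. Apply the Poincar\'e inequality to $p^{\kappa/2}$ minus its median on each cube, and sum. This gives
\[
\sum_xp(x)^\kappa\le C\ell^2\cD(p)+C\ell^{-d(\kappa-1)} .
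\]
We have $0<\cD(p)\le C$ and $d(\kappa-1)+2=(1+d\beta\theta)/\beta$. The choice $\ell=\lceil\cD(p)^{-\beta/(1+d\beta\theta)}\rceil$ proves the case $q=\kappa$. The other cases follow from H\"older's inequality and $\sum p=1$.
\end{proof}

\begin{prop}\label{p.decay}
A solution with $\|p_0\|_\infty\le\ve_0$ is small. It satisfies, for $n\ge1$ and $q\in[1,\kappa]$,
\begin{equation}\label{e.decay}
\sum_{n\le \ell<2n}\cD(p_\ell)\le Cn^{-d\beta\theta},\qquad \sum_{n\le \ell<2n}\sum_xp_\ell(x)^q\le Cn^{1-d\beta(q-1)} .
\end{equation}
\end{prop}

\begin{proof}
Let $S_n:=\sum_xp_n(x)^s$, so that $S_0\le\ve_0^\theta=\ve_1^s$. If $S_n\le\ve_1^s$, then $\|p_n\|_\infty\le\ve_1$, and Lemmas \ref{l.g} and \ref{l.step} give
\[
S_{n+1}\le S_n-\tfrac12c_1\cD(p_n).
\]
By induction this holds for all $n$, and the solution is small.

Lemma \ref{l.nash} with $q=s$ gives $\cD(p_n)\ge cS_n^{1+1/(d\beta\theta)}$. Hence $S_n^{-1/(d\beta\theta)}$ increases by at least $c$ at each step, and $S_n\le Cn^{-d\beta\theta}$. The first bound in \eqref{e.decay} follows by telescoping. The second follows from the first by Lemma \ref{l.nash} and Jensen's inequality, since the exponent in that lemma is less than one.
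\end{proof}

\begin{proof}[Proof of Theorem \ref{t.scheme}(i)]
Use \eqref{e.Jbd}, the last identity in \eqref{e.D}, and the Cauchy--Schwarz inequality. Then \eqref{e.decay} with $q=k-\theta$ gives
\[
\sum_{n\le \ell<2n}\sum_x|J(p_\ell)(x)|\le C\big(n^{1-d\beta(m-\theta)}\cdot n^{-d\beta\theta}\big)^{1/2}=Cn^\beta .
\]
Also $\sum_x|J(p_0)(x)|\le C$. Sum over dyadic blocks, and use $\sum\vp\,(p_{\ell+1}-p_\ell)=\sum\nabla\vp\cdot J(p_\ell)$.
\end{proof}

\section{The proof of Theorem \ref{t.scheme}(ii): Large-Scale Regularity}\label{s.reg}

Throughout this section, $p$ is a small solution. We extend it by $p(y,t):=p_n(x)$ for $y\in x+[-\frac12,\frac12)^d$ and $t\in[n,n+1)$.

Fix a \emph{base point} $(x_0,n_0)$. A \emph{scale} is a pair of positive numbers $(r,\mu)$ with $r^2\mu^{-m}\le n_0$. Here $r$ is a radius and $\mu$ is a height. Set
\[
u^{r,\mu}(x,t):=\mu^{-1}p\big(x_0+rx,\ n_0+r^2\mu^{-m}t\big),\qquad x\in\R^d,\ t\in[-1,0].
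\]
Let $\chi$ be the probability density on $\R^d$ proportional to $e^{-\|x\|}$. Define
\[
\|f\|_\chi^2:=\int_{-1}^0\int\chi f^2\,dx\,dt,\qquad E(r,\mu):=\big\|(u^{r,\mu})^{\kappa/2}-1\big\|_\chi>0 .
\]
We call a scale \emph{admissible} if $\mu\le1$ and $\|(u^{r,\mu})^{\kappa/2}\|_\chi\le1$. In that case $E(r,\mu)\le2$. Since $p\le\frac14$, the bound $E(r,\mu)<\frac12$ forces $\mu\le\frac12$.

The goal of this section is to prove two pointwise estimates. Their constants do not depend on the solution or on the base point.

\begin{prop}\label{p.flat}
There are $\ve_2\in(0,\frac12)$, $r_2$ and $C$ such that, if $r\ge r_2$ and $E(r,\mu)\le\ve_2$, then
\[
|\mu^{-1}p_{n_0}(x_0)-1|\le CE(r,\mu).
\]
\end{prop}

\begin{prop}\label{p.bound}
There are $r_3$ and $C$ such that, if $r\ge r_3$ and $(r,\mu)$ is admissible, then $p_{n_0}(x_0)\le C\mu$.
\end{prop}

\subsection{A Caccioppoli Inequality}

Given a scale, we regard $D_y(p_n/\mu)$ as a piecewise constant function $D(x,t)$ of the rescaled variables. We do the same with $M$ and $\omega$.

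\begin{lem}\label{l.cacc}
There is $r_1$ such that, for every scale with $r\ge r_1$ and $\mu\le1$,
\[
\sup_{-3/4\le t\le0}\int\chi\,h\big(u^{r,\mu}(\cdot,t)\big)\,dx+r^2\int_{-3/4}^0\int\chi D\,dx\,dt\le CE(r,\mu)^2 .
\]
\end{lem}

\begin{proof}
Assume $x_0=0$, and let $\chi_r(x):=e^{-\|x\|/r}$. For a bounded function $u\ge0$ on $\Z^d$, put $W_x:=\max_{x+\Lambda}|v-1|$.

\emph{Step 1: Localizing the dissipation.} Let $\eta\in(0,1)$ and $\ell:=\eta r$, and suppose $\ell\ge R+1$. For an integer $\rho\ge0$, choose a $(1/\ell)$-Lipschitz function $\phi:\Z^d\to[0,1]$ that equals $1$ for $\|x\|\le\rho+\ell$ and $0$ for $\|x\|\ge\rho+2\ell$. Define $\tilde u\geq 0$ by
\[
\tilde u^{\kappa/2}=1+\phi\,(v-1).
\]
Then $g_x(\tilde u)=g_x(u)$ for $\|x\|\le\rho$, and $g_x(\tilde u)=0$ for $\|x\|>\rho+3\ell$. For all $x$, \eqref{e.D} gives $|g_x(\tilde u)|\le C(D_x+\ell^{-2}W_x^2)$. By Lemma \ref{l.g},
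\[
\sum_{\|x\|\le\rho}g_x(u)\le C\sum_{\rho<\|x\|\le\rho+3\ell}\big(D_x+\ell^{-2}W_x^2\big).
\]
Multiply by $e^{-\rho/r}-e^{-(\rho+1)/r}$ and sum over $\rho$. On the left, $x$ receives the weight $\chi_r(x)$. On the right, it receives at most $(e^{3\eta}-1)\chi_r(x)$. Hence
\begin{equation}\label{e.loc}
\sum\chi_r\,g\le C\eta\sum\chi_rD+C\eta^{-1}r^{-2}\sum\chi_rW^2 .
\end{equation}

\emph{Step 2: One time step.} Summation by parts gives
\[
\sum\chi_r(u^\theta-1)Q(u)=\sum\chi_r(g-c_1D)+\sum_{x,i}\nabla_i\chi_r(x)\,\big(u(x+e_i)^\theta-1\big)J_i(u)(x).
\]
We claim that $|u(x+e_i)^\theta-1|\,M_x^{(k-\theta)/2}\le CW_x$. This is clear if $W_x\le\frac12$. If $W_x>\frac12$, the left side is at most $\max\{1,M_x^{\kappa/2}\}\le3W_x$.

By the claim, \eqref{e.Jbd} and \eqref{e.D}, the last sum is at most $Cr^{-1}\sum\chi_rWD^{1/2}$. Fix $\eta$ small, and apply \eqref{e.loc} and Young's inequality. Since $\sum\chi_rW^2\le C\sum\chi_r(v-1)^2$, we obtain for $r\geq r_1$
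\[
\sum\chi_r(u^\theta-1)Q(u)\le-\tfrac34c_1\sum\chi_rD+Cr^{-2}\sum\chi_r(v-1)^2 .
\]
Now let $U_n:=p_n/\mu$ and $\tau:=\mu^m$. Then $U_{n+1}=U_n+\tau Q(U_n)$ and $\tau\|U_n\|_\infty^m\le\ve_1^m$. By Lemma \ref{l.step},
\begin{equation}\label{e.onestep}
\sum\chi_r\big[h(U_{n+1})-h(U_n)\big]+\tfrac12c_1\tau\sum\chi_rD(U_n)\le C\frac{\tau}{r^{2}}\sum\chi_r\big(U_n^{\kappa/2}-1\big)^2 .
\end{equation}

\emph{Step 3: Summation in time.} One step lasts $\tau/r^2\le r_1^{-2}$ in rescaled time, and we may assume this is at most $\frac1{16}$. Some step $n_1$ contained in the rescaled interval $[-1,-\frac34)$ then satisfies
\[
r^{-d}\sum\chi_r(U_{n_1}^{\kappa/2}-1)^2\le CE(r,\mu)^2.
\]
By \eqref{e.h}, also $r^{-d}\sum\chi_rh(U_{n_1})\le CE(r,\mu)^2$. Multiply \eqref{e.onestep} by $r^{-d}$ and sum from $n_1$ up to any time before $n_0$. The right sides add up to at most $CE(r,\mu)^2$, which proves the lemma.
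\end{proof}

Taking $t=0$ and keeping only the cell of the base point, we get
\begin{equation}\label{e.point}
h\big(p_{n_0}(x_0)/\mu\big)\le Cr^dE(r,\mu)^2\qquad\text{if $r\ge r_1$ and $\mu\le1$}.
\end{equation}

\subsection{Compactness}

\begin{lem}\label{l.compact}
Consider a sequence of small solutions, base points and scales $(r_j,\mu_j)$, with $r_j\to\infty$ and $\mu_j\le1$. Let $u_j$ be the rescaled functions. Let $E_j\ge E(r_j,\mu_j)$ be numbers that converge to some $E_\infty\in[0,\infty)$, and set
\[
w_j:=(u_j^{\kappa/2}-1)/E_j .
\]
Along a subsequence, $w_j$ converges to a limit $w$ in $L^2(\Omega\times(-\frac12,0))$ for every cube $\Omega$. The limit satisfies $\int_{-1/2}^0\int\chi w^2\le1$, and the following hold on $\R^d\times(-\frac12,0)$.
\begin{enumerate}
\item[(a)] If $E_\infty=0$, then $\partial_tw=k\Delta_Aw$ in the sense of distributions.
\item[(b)] If $E_\infty>0$, then $u:=(1+E_\infty w)^{2/\kappa}$ is a distributional solution of \eqref{e.pme}, and $\int\chi u(\cdot,t)\le C(1+E_\infty^2)$ for almost every $t$.
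\end{enumerate}
\end{lem}

\begin{proof}
Put $I:=(-\frac34,0)$ and
\[
z_j:=(u_j-1)/E_j,\qquad f_j:=(u_j^k-1)/E_j .
\]
In Steps 1--4, constants may depend on $\Omega$ and $\sup_jE_j$. Since $2/\kappa\le1\le2k/\kappa\le2$, we have $|z_j|\le|w_j|$ and $|f_j|\le C(1+w_j^2)$.

\emph{Step 1: A priori bounds.} Lemma \ref{l.cacc} and \eqref{e.h} give
\begin{equation}\label{e.sup}
\sup_{t\in I}\int_\Omega\big(|w_j|^\sigma+|z_j|\big)\,dx\le C .
\end{equation}
For $\|y\|\le1$, the sites corresponding to $x$ and $x+y$ are joined by a lattice path of length at most $d(r_j\|y\|+1)$. By the Cauchy--Schwarz inequality and Lemma \ref{l.cacc},
\begin{equation}\label{e.transl}
\int_I\int_\Omega|w_j(x+y,t)-w_j(x,t)|^2\,dx\,dt\le C(\|y\|+r_j^{-1})^2 .
\end{equation}

\emph{Step 2: Uniform integrability.} Partition $\Omega$ into cubes of side $\delta$. Let $\tilde w_j(\cdot,t)$ be equal, on each of them, to a median of $w_j(\cdot,t)$. By \eqref{e.sup}, $|\tilde w_j|\le C_\delta$. A median lies within one standard deviation of the mean, so on each small cube $q$,
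\[
\int_q(w_j-\tilde w_j)^2\le\delta^{-d}\int_q\int_q\big(w_j(x,t)-w_j(x',t)\big)^2\,dx\,dx'.
\]
Hence \eqref{e.transl} gives $\|w_j-\tilde w_j\|_{L^2(\Omega\times I)}\le C(\delta+r_j^{-1})$. As $\delta$ is arbitrary, $(w_j^2)$ is uniformly integrable on $\Omega\times I$. The same is then true of $(z_j)$ and $(f_j)$.

\emph{Step 3: The equation.} Let $\vp$ be smooth and supported in the interior of $\Omega$. We claim that
\begin{equation}\label{e.weak}
\int\vp\,\big(z_j(\cdot,t_2)-z_j(\cdot,t_1)\big)\,dx=\int_{t_1}^{t_2}\int f_j\,\Delta_A\vp\,dx\,dt+o(1).
\end{equation}
The error is uniform over $-\frac12\le t_1<t_2\le0$, and over $\vp$ with support in a fixed compact set and bounded $C^3$-norm.

By Lemma \ref{l.expand}, $U_{n+1}-U_n=\tau\cL(U_n^k-1)+\tau\nabla^*F(U_n)$. Test this against the averages of $\vp$ over the rescaled cells. If $t_1$ and $t_2$ are grid times, the error in \eqref{e.weak} is at most
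\[
\frac{C_\vp}{r_j}\int_I\int_\Omega|f_j|+\frac{C_\vp\, r_j}{E_j}\int_I\int_\Omega M^k\omega^2 .
\]
The first term tends to zero. For the second, fix $a\in(0,\frac12)$. Where $M\ge a$, we have $M^k\omega^2\le a^{-\theta}D$. Where $M<a$, we have $|u_j^{\kappa/2}-1|\ge\frac12$, and therefore
\[
M^k\omega^2\le M^{(k-\theta)/2}D^{1/2}\le2a^{1/2}E_j|w_j|D^{1/2}.
\]
By Lemma \ref{l.cacc}, the second term is at most $C_\vp E_j(a^{-\theta}r_j^{-1}+a^{1/2})$. Let $j\to\infty$ and then $a\to0$. Rounding $t_1$ and $t_2$ down to grid times costs $o(1)$, by Step 2. This proves \eqref{e.weak}.

\emph{Step 4: Strong convergence.} We have $z_j=G_j(w_j)$, where
\[
G_j(w):=E_j^{-1}\big(\sgn(1+E_jw)\,|1+E_jw|^{2/\kappa}-1\big).
\]
These are increasing homeomorphisms of $\R$. They converge locally uniformly, together with their inverses, to a homeomorphism. When $E_\infty=0$, the limit is $w\mapsto2w/\kappa$.

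By \eqref{e.transl}, $z_j(\cdot+y,\cdot)-z_j$ tends to zero in measure as $j\to\infty$ and $y\to0$. By Step 2, it tends to zero in $L^1(\Omega\times I)$. So for a spatial mollifier $\rho_\delta$,
\[
\lim_{\delta\to0}\limsup_{j\to\infty}\|z_j-\rho_\delta*z_j\|_{L^1(\Omega\times I)}=0 .
\]
We now argue as in Kru\v zkov's interpolation lemma \cite{Kr}. For fixed $\delta$, the functions $\rho_\delta*z_j$ are bounded and uniformly Lipschitz in $x$, by \eqref{e.sup}. They are asymptotically equicontinuous in $t\in[-\frac12,0]$, by \eqref{e.weak} and Step 2. Hence they are relatively compact in $L^1(\Omega\times(-\frac12,0))$, and so is $(z_j)$.

A diagonal subsequence of $(z_j)$ therefore converges almost everywhere on $\R^d\times(-\frac12,0)$, and so does $w_j=G_j^{-1}(z_j)$. By Step 2, on each $\Omega\times(-\frac12,0)$ the $w_j$ converge in $L^2$, and the $z_j$ and $f_j$ converge in $L^1$.

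\emph{Step 5: The limit.} If $E_\infty=0$, then $z_j\to2w/\kappa$ and $f_j\to2kw/\kappa$. If $E_\infty>0$, then $z_j\to(u-1)/E_\infty$ and $f_j\to(u^k-1)/E_\infty$. Passing to the limit in \eqref{e.weak} gives the two equations. The bounds on $w$ and $u$ follow from Fatou's lemma, Lemma \ref{l.cacc} and $u_j\le C(1+h(u_j))$.
\end{proof}

The regularity of the limit now passes to the scheme on a smaller cylinder.

\begin{cor}\label{c.zoom}
There is $\Gamma\ge1$, and for each $\eta>0$ there is $\lambda\in(0,2^{-m-1}]$, such that the following holds. In Lemma \ref{l.compact}, suppose that $E_\infty\in\{0,2\}$. Then there is a number $b$, with $|b|\le\Gamma$ and $1+E_\infty b\geq0$, such that for every convergent sequence $a_j\in[\frac14,1+2\Gamma]$,
\[
\limsup_{j\to\infty}\big\|w_j(\lambda x,\lambda^2a_j^{-m}t)-b\big\|_\chi<\eta
\]
along the subsequence.
\end{cor}

\begin{proof}
On $\{\|x\|\le1\}\times[-\frac14,0)$, the limit $w$ has a bound $\Gamma\geq 1$ and a bounded modulus of continuity $\varpi$ that depend only on the scheme. For $E_\infty=0$, this is interior regularity for the heat equation. For $E_\infty=2$, it follows from Theorem \ref{t.pme}(a) and (b). Let $b$ be the limit of $w$ at $(0,0)$.

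The square of the norm in the statement equals
\[
\lambda^{-d-2}a_j^m\int_{-\lambda^2a_j^{-m}}^0\int\chi(x/\lambda)\,(w_j-b)^2\,dx\,dt ,
\]
and $\lambda^2a_j^{-m}\le\frac14$. By convergence in $L^2$, the part with $\|x\|\le1$ has limit at most $\int\chi(x)\,\varpi(\lambda\|x\|+4^m\lambda^2)^2\,dx$. For $\|x\|>1$, we have $\chi(x/\lambda)\le e^{1-1/\lambda}\chi(x)$, so that part is at most $C\lambda^{-d-2}e^{-1/\lambda}$. Both bounds tend to zero with $\lambda$.
\end{proof}

We will combine this with the identity
\begin{equation}\label{e.rescale}
\big(u^{\lambda r_j,\,a\mu_j}\big)^{\kappa/2}(x,t)=a^{-\kappa/2}\big(1+E_j\,w_j(\lambda x,\lambda^2a^{-m}t)\big).
\end{equation}
For $a\ge\frac14$, the pair $(\lambda r_j,a\mu_j)$ is again a scale.

\subsection{The Two Iterations}

\begin{proof}[Proof of Proposition \ref{p.flat}]
Let $\lambda$ correspond to $\eta=\frac14$ in Corollary \ref{c.zoom}. We claim that there are $\ve_2\le1/(4\Gamma)$ and $r_2\ge r_1/\lambda$ with the following property. If $r\ge r_2$ and $E(r,\mu)\le\ve_2$, then there is $\mu'$ with
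\[
|\mu'/\mu-1|\le\Gamma E(r,\mu),\qquad E(\lambda r,\mu')\le\tfrac12E(r,\mu).
\]
If not, there is a sequence of counterexamples with $r_j\to\infty$ and $E_j:=E(r_j,\mu_j)\to0$. Pass to the subsequence of Lemma \ref{l.compact}, and take $b$ from Corollary \ref{c.zoom}. Let $a_j:=(1+E_jb)^{2/\kappa}$, so that $|a_j-1|\le\Gamma E_j$. By \eqref{e.rescale},
\[
E(\lambda r_j,a_j\mu_j)=\frac{E_j}{1+E_jb}\,\big\|w_j(\lambda x,\lambda^2a_j^{-m}t)-b\big\|_\chi\le\tfrac12E_j
\]
for large $j$. This contradiction proves the claim.

Write $E:=E(r,\mu)$, and apply the claim repeatedly. We obtain scales $(\lambda^ir,\mu_i)$ with $E(\lambda^ir,\mu_i)\le2^{-i}E$ and $|\mu_i/\mu-1|\le CE$. Stop at the first $i$ with $\lambda^ir<r_2$. Then $\lambda^ir\ge r_1$, so \eqref{e.point} gives $h(p_{n_0}(x_0)/\mu_i)\le Cr_2^dE^2$. By \eqref{e.h}, $|p_{n_0}(x_0)/\mu_i-1|\le CE$, and the result follows.
\end{proof}

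\begin{proof}[Proof of Proposition \ref{p.bound}]
Let $\lambda$ now correspond to $\eta=2^{-\kappa-1}\ve_2$. We claim that there is $r_3\ge r_2/\lambda$ such that every admissible scale with $r\ge r_3$ satisfies at least one of the following:
\begin{itemize}
\item[(A)] $(\lambda r,\mu/2)$ is admissible;
\item[(B)] $E(\lambda r,a\mu)\le\ve_2$ for some $a\in[\frac14,1+2\Gamma]$.
\end{itemize}
If not, take counterexamples with $r_j\to\infty$. Apply Lemma \ref{l.compact} and Corollary \ref{c.zoom} with $E_j=2$, and put $a_*:=(1+2b)^{2/\kappa}\le1+2\Gamma$. For fixed $a\in[\frac14,1+2\Gamma]$ and large $j$, \eqref{e.rescale} gives
\[
\big\|(u^{\lambda r_j,\,a\mu_j})^{\kappa/2}-(a_*/a)^{\kappa/2}\big\|_\chi\le2\cdot4^{\kappa/2}\eta=\ve_2 .
\]
If $a_*\ge\frac14$, the choice $a=a_*$ gives (B). If $a_*<\frac14$, the choice $a=\frac12$ gives (A), because $\frac12+\ve_2<1$. This contradiction proves the claim.

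Starting from $(r,\mu)$, pass to $(\lambda r,\mu/2)$ as long as the radius is at least $r_3$ and (A) holds. The height never increases. If we stop at a scale where (B) holds, then Proposition \ref{p.flat} gives $p_{n_0}(x_0)\le C\mu$. Otherwise we reach an admissible scale with radius in $[r_1,r_3)$, and \eqref{e.point} gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.scheme}(ii)]
The solution is small, by Proposition \ref{p.decay}. Take the base point $(x,n)$, and let $r=n^\beta$ and $\mu=Ln^{-d\beta}$, where $L\ge2$. Since $2\beta+dm\beta=1$, we have $r^2\mu^{-m}=L^{-m}n\le n/2$. By \eqref{e.decay} with $q=\kappa$, for $n\geq 4$,
\[
\big\|(u^{r,\mu})^{\kappa/2}\big\|_\chi^2\le\frac{C\,n^{1-d\beta(\kappa-1)}}{L^{-m}n\cdot r^d\mu^\kappa}=CL^{m-\kappa}.
\]
As $\kappa>m$, we can fix $L$ so that this is at most one. Once $n$ exceeds a constant, the scale is admissible and $r\ge r_3$. Proposition \ref{p.bound} then gives $p_n(x)\le Cn^{-d\beta}$. The remaining values of $n$ are covered by enlarging $C$.
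\end{proof}

\section{The proof of Theorem \ref{t.scheme}(iii): Convergence to the Barenblatt Solution}\label{s.conv}

We first identify the scaling limit, allowing the initial condition to depend on the mesh.

\begin{thm}\label{t.measure}
For each $N$, let $p^N$ be a solution of the dissipative scheme $Q$ with $\|p^N_0\|_\infty\le\ve_0$. Suppose that $\sum_xp_0^N(x)\,\delta_{N^{-\beta}x}$ converges weakly to a probability measure $\pi$. Then
\[
u_N(x,t):=N^{d\beta}p^N(N^\beta x,Nt)
\]
converges in $L^1_{\rm loc}(\R^d\times(0,\infty))$ to the unique continuous distributional solution of \eqref{e.pme} with initial trace $\pi$.
\end{thm}

\begin{proof}
By Theorem \ref{t.scheme}(ii), $u_N\le Ct^{-d\beta}$. Given $t_0>0$, take the base point $(0,\lfloor Nt_0\rfloor)$ and the scale
\[
r=(t_0/2)^{1/2}N^\beta,\qquad \mu=N^{-d\beta}.
\]
The rescaled function is $u_N\big((t_0/2)^{1/2}x,\ \lfloor Nt_0\rfloor/N+t_0t/2\big)$, which is bounded uniformly in $N$. Apply Lemma \ref{l.compact}(b) with a constant sequence $E_j$. It shows that every subsequence of $(u_N)$ has a further subsequence that converges in $L^1_{\rm loc}(\R^d\times(\frac34t_0,t_0))$ to a distributional solution.

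By a diagonal argument over rational $t_0$, we obtain convergence on $\R^d\times(0,\infty)$ to a distributional solution $u$. By Theorem \ref{t.pme}(a) we may take $u$ continuous. By Fatou's lemma, $\int u(\cdot,t)\le1$.

Let $\vp\in C_c^\infty(\R^d)$, and apply Theorem \ref{t.scheme}(i) to the cell averages of $\vp(N^{-\beta}\cdot)$. This gives
\[
\Big|\int\vp\,u_N(\cdot,t)-\int\vp\,u_N(\cdot,0)\Big|\le C_\vp t^\beta .
\]
The second integral tends to $\int\vp\,d\pi$. Therefore $|\int\vp\,u(\cdot,t)-\int\vp\,d\pi|\le C_\vp t^\beta$ for almost every $t$, and by continuity for every $t$. So $u$ has initial trace $\pi$. By Theorem \ref{t.pme}(c), the limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.scheme}(iii)]
Apply Theorem \ref{t.measure} with $p^N=p$ and $\pi=\delta_0$. Then $u_N\to\bar u_A$ in $L^1_{\rm loc}$. Both functions have mass one at each time, so the convergence holds in $L^1(\R^d\times(\frac12,1))$. Both are uniformly bounded on this set, and hence
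\[
\delta_N:=\big\|u_N^{\kappa/2}-\bar u_A^{\kappa/2}\big\|_{L^2(\R^d\times(1/2,1))}\longrightarrow0 .
\]

Fix $\eta\in(0,\ve_2)$. For $x_0\in\Z^d$, let $a_*:=\bar u_A(N^{-\beta}x_0,1)$. Set $a:=a_*$ if $a_*\ge\eta$, and $a:=2\eta$ otherwise. Take the base point $(x_0,N)$ and the scale $(r,\mu)=(\rho N^\beta,aN^{-d\beta})$, where $\rho^2\le\eta^m/2$. Then
\[
u^{r,\mu}(x,t)=a^{-1}u_N\big(N^{-\beta}x_0+\rho x,\ 1+\rho^2a^{-m}t\big).
\]
The function $\bar u_A$ is bounded and uniformly continuous on $\R^d\times[\frac12,1]$. Thus, uniformly in $x_0$,
\[
\big\|(u^{r,\mu})^{\kappa/2}-(a_*/a)^{\kappa/2}\big\|_\chi\le\psi_\eta(\rho)+C_{\eta,\rho}\,\delta_N,
\]
where $\psi_\eta(\rho)\to0$ as $\rho\to0$. Choose $\rho$ small and then $N$ large, so that the right side is at most $\eta$, $r\ge r_3$ and $\mu\le1$.

If $a_*\ge\eta$, then $E(r,\mu)\le\eta$, and Proposition \ref{p.flat} gives $|N^{d\beta}p_N(x_0)-a_*|\le C\eta$. If $a_*<\eta$, then the scale is admissible, and Proposition \ref{p.bound} gives $N^{d\beta}p_N(x_0)\le C\eta$. In both cases $|N^{d\beta}p_N(x_0)-a_*|\le C\eta$, with $C$ independent of $\eta$ and $x_0$. Since $\eta$ is arbitrary, the proof is complete.
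\end{proof}

\section{The proof of Theorem \ref{t.main}: Balanced Rules}\label{s.rules}

To apply Theorem \ref{t.scheme}, we need to know that balanced rules are dissipative and that they break up large atoms.

\subsection{Balanced Rules are Dissipative}

\begin{prop}\label{p.H}
The scheme of a centred balanced rule that satisfies \textup{(I1)} is dissipative.
\end{prop}

The proof rests on an inequality for $2k$ real variables. For $a_1,\dots,a_k,b_1,\dots,b_k\ge0$, write $a:=\prod_la_l$ and $b:=\prod_lb_l$. For $\theta\in(0,1]$ and $\kappa=k+\theta$, set
\[
\Psi_\theta:=a\sum_{l=1}^k\frac{b_l^\theta-a_l^\theta}{\theta}-\frac k\kappa\big(b^{\kappa/k}-a^{\kappa/k}\big).
\]

\begin{lem}\label{l.psi}
For every $\eta>0$ there is $\theta\in(0,1]$ such that, for all values of the variables,
\[
\Psi_\theta\le-\tfrac14\big(a^{\kappa/2k}-b^{\kappa/2k}\big)^2+\eta\,\big(\alpha_+^{\kappa/2}-\alpha_-^{\kappa/2}\big)^2 ,
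\]
where $\alpha_+$ and $\alpha_-$ are the largest and the smallest of the $2k$ variables.
\end{lem}

\begin{proof}
Both sides are homogeneous of degree $\kappa$, so assume $\alpha_+=1$. Put $\omega:=1-\alpha_-$, and note that $\omega\le1-\alpha_-^{\kappa/2}$. The map $t\mapsto t^{\kappa/k}$ is $2$-Lipschitz on $[0,1]$. It therefore suffices to show that, for small $\theta$,
\begin{equation}\label{e.psi}
\Psi_\theta\le-(\sqrt a-\sqrt b)^2+\eta\,\omega^2 .
\end{equation}
When $a,b>0$, the limit of $\Psi_\theta$ as $\theta\to0$ is
\[
\Psi_0=a\log(b/a)-b+a\le-(\sqrt a-\sqrt b)^2 ,
\]
where we used $\log t\le2(\sqrt t-1)$.

Suppose first that $\omega\le\frac12$. On $[0,1]\times[\frac12,1]^{2k}$, the function $\Psi$ is smooth in $\theta$ and the variables jointly. For each $\theta$, it vanishes at $\one$ together with its gradient in the variables. Hence $|\Psi_\theta-\Psi_0|\le C\theta\omega^2$, and \eqref{e.psi} holds for small $\theta$.

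For $\omega>\frac12$, it is enough to prove that
\[
\limsup_{\theta\to0}\ \sup_{[0,1]^{2k}}\big(\Psi_\theta+(\sqrt a-\sqrt b)^2\big)\le0 .
\]
Take $\theta\to0$ along a sequence, with the variables converging, and distinguish three cases for their limit.
\begin{itemize}
\item If $a,b>0$, then $\Psi_\theta\to\Psi_0$.
\item If $a>0$ and $b=0$, then $(b_l^\theta-1)/\theta\to-\infty$ for some $l$, and so $\Psi_\theta\to-\infty$.
\item If $a=0$, use $a(b_l^\theta-1)/\theta\le0$ and $0\le a(1-a_l^\theta)/\theta\le a\log(1/a)\to0$. These give $\limsup\Psi_\theta\le-b=-(\sqrt a-\sqrt b)^2$.
\end{itemize}
In each case the required bound holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.H}]
Let $u\ge0$ be finitely supported. Since $P$ is balanced, $\sum_{\bx\ne\by}P(\bx,\by)(G(\by)-G(\bx))=0$ for every finitely supported $G$. Taking $G(\bx)=(u^\bx)^{\kappa/k}$ and using \eqref{e.Qrule}, we get
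\[
\frac k\theta\sum_xu^\theta Q(u)=\sum_{\bx\ne\by}P(\bx,\by)\,\Psi_\theta ,
\]
where $\Psi_\theta$ is evaluated at $a_l=u(x_l)$ and $b_l=u(y_l)$.

Put $f(\bx):=(u^\bx)^{\kappa/2k}$, so that $f(\dg x)=v(x)$. By Lemma \ref{l.psi} and the finite range of $P$,
\[
\frac k\theta\sum_xu^\theta Q(u)\le-\frac14\sum_{\bx\ne\by}P(\bx,\by)\big(f(\bx)-f(\by)\big)^2+C\eta\sum_x|\nabla v|^2 .
\]
By (I1), $\dg0$ is joined to each $\dg{e_i}$ by a finite path in the graph of $P$. Apply the Cauchy--Schwarz inequality along all translates of these paths. This gives
\[
\sum_x|\nabla v|^2\le C'\sum_{\bx\ne\by}P(\bx,\by)\big(f(\bx)-f(\by)\big)^2 .
\]
The constants $C$ and $C'$ depend only on $P$, and not on $\theta$. The choice $\eta=1/(8CC')$ yields \eqref{e.diss}.
\end{proof}

\subsection{Relaxation of Large Atoms}

Write $T_Pp:=p+Q(p)$. This map is a composition of $p\mapsto p^{\otimes k}$ with a Markov kernel, so
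\begin{equation}\label{e.lip}
\|T_Pp-T_Pp'\|_1\le k\|p-p'\|_1
\end{equation}
for probability mass functions $p$ and $p'$.

\begin{lem}\label{l.relax}
Let $P$ be a balanced rule that satisfies \textup{(I2)}. For every $\ve>0$ there is $n_*$ such that $\min_{n\le n_*}\|p_n\|_\infty\le\ve$ for every initial law.
\end{lem}

\begin{proof}
By \eqref{e.lip}, we may assume that $p_0$ has finite support. Let $H$ denote Shannon entropy, and let $f:=p_n^{\otimes k}$. The law $p_{n+1}$ is the average of the marginals of $fP$. By concavity and subadditivity of entropy, $kH(p_{n+1})\ge H(fP)$.

Each column of $P$ is a probability vector, and $t\log t-t^2/2$ is convex on $[0,1]$. Jensen's inequality in each column gives
\[
H(fP)-H(f)\ge\frac14\sum_{\bx,\bx'}(PP^{\mathsf T})(\bx,\bx')\big(f(\bx)-f(\bx')\big)^2 .
\]
Take $z$ from (I2), and apply the Cauchy--Schwarz inequality along the translates of a path from $\dg0$ to $\dg z$. Since $H(f)=kH(p_n)$, we obtain
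\[
H(p_{n+1})-H(p_n)\ge c\sum_x\big(p_n(x+z)^k-p_n(x)^k\big)^2 .
\]
If $p_n(x)>\ve$, then $p_n(x+\ell z)\le\ve/2$ for some $1\le\ell\le\lceil2/\ve\rceil$. In that case the right side is at least a constant $c(\ve)>0$.

On the other hand, $X^0$ and $X^n$ can be coupled so that $\|X^n-X^0\|\le Rn$. Hence $H(p_n)\le H(p_0)+d\log(2Rn+1)$. Any $n_*$ with $c(\ve)\,n_*>d\log(2Rn_*+1)$ has the required property.
\end{proof}

\subsection{The proofs of Theorem \ref{t.main} and Corollary \ref{c.coop}}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Proposition \ref{p.H}, the scheme of $P$ satisfies \eqref{e.diss} for some $\theta$ and $c_0$. Let $P'$ be a centred rule of range $R$ with $\sup|P'-P|\le\delta$. The case $P'=P$ is included.

By Lemma \ref{l.rule}, $\Phi'_i-\Phi_i$ is a homogeneous polynomial of degree $k$ that vanishes at $\one$ and has coefficients of size $O(\delta)$. Hence $|J'(u)(x)-J(u)(x)|\le C\delta M_x^k\omega_x$, and
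\[
\Big|\sum u^\theta\big(Q'(u)-Q(u)\big)\Big|\le C\delta\sum D\le C\delta\sum|\nabla v|^2 .
\]
For small $\delta$, the scheme $Q'$ therefore satisfies \eqref{e.diss} with $\theta$ and $c_0/2$, and it satisfies \eqref{e.Jbd} with $2C_Q$. By Lemma \ref{l.step}, a single $\ve_0$ works in Theorem \ref{t.scheme} for all such $P'$.

Let $n_*$ be given by Lemma \ref{l.relax} for $P$ and $\ve=\ve_0/2$. We have $\|T_{P'}p-T_Pp\|_1\le C\delta$. By \eqref{e.lip}, the evolutions under $P$ and $P'$ from the same initial law differ by at most $C\delta k^{n_*}$ in $\ell^1$ up to time $n_*$. Decrease $\delta$ so that this is at most $\ve_0/2$.

For every initial law, the evolution under $P'$ then has $\|p_{n_1}\|_\infty\le\ve_0$ for some $n_1\le n_*$. Apply Theorem \ref{t.scheme} to $(p_{n_1+n})_{n\geq0}$. The shift in time does not affect the limit, because $\bar u_A(\cdot,1)$ is continuous with compact support. This proves \eqref{e.llt}, and Lemma \ref{l.rule} identifies $A$. Convergence in distribution follows from \eqref{e.llt} and Scheff\'e's lemma.
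\end{proof}

\begin{proof}[Proof of Corollary \ref{c.coop}]
Let all $k$ walkers take the same step:
\[
P(\bx,\bx+z):=K(\bx)\nu(z)+(1-K(\bx))\one_{\{z=0\}} .
\]
Since $K$ is invariant under permutations, \eqref{e.rde} is the recursion in the statement. Since $K$ is invariant under translations, $P$ is balanced. It is centred because $\nu$ has mean zero, and it satisfies (I1) because the support of $\nu$ generates $\Z^d$.

That support contains two distinct points $z$ and $z'$. Both $\dg{-z}$ and $\dg{-z'}$ can move to $\dg0$ in one step, so they are adjacent in the graph of $PP^{\mathsf T}$. By translation, (I2) holds. Theorem \ref{t.main} now applies, and \eqref{e.Abal} gives the stated matrix.
\end{proof}

\section{The proof of Theorem \ref{t.sharp}}\label{s.sharp}

\begin{proof}
For an edge scheme, \eqref{e.Ascheme} gives $A=k^{-1}\partial_1\Phi(1,1)\,I$. So $\partial_1\Phi(1,1)>0$, and $\Phi(1,t)\sim\partial_1\Phi(1,1)(1-t)$ as $t\uparrow1$.

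Suppose that $\Phi(1,t)>0$ for all $t\in[0,1)$. Then $\Phi(1,t)\ge c(1-t)$ on $[0,1]$. By homogeneity and antisymmetry,
\[
(a-b)\Phi(a,b)\ge c\max\{a,b\}^{k-1}(a-b)^2\ge c'\big(a^{(k+1)/2}-b^{(k+1)/2}\big)^2 .
\]
Summing over edges gives \eqref{e.diss} with $\theta=1$.

If $Q$ is not dissipative, it follows that $\Phi(1,t)=0$ for some $t\in[0,1)$. When $t=0$, the uniform law on any finite set of pairwise non-adjacent sites has zero flux across every edge. When $t>0$, define $\ell:\Z\to\Z$ as follows: $\ell(y)\in\{0,1\}$ is the parity of $y$ for $|y|\le2N$, and $\ell(y)=|y|-2N$ otherwise. Let $p(x)$ be proportional to $\prod_it^{\ell(x\cdot e_i)}$. The values of $p$ at neighbouring sites have ratio $t^{\pm1}$, so again every flux vanishes. In both cases $Q(p)=0$, and $\|p\|_\infty$ can be made arbitrarily small.

It remains to give the example. Let $k=5$ and $\gamma=1/(300d)$. For each ordered pair of neighbours $x,y$, allow the following transitions and no others:
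\begin{align*}
(x,x,x,x,x)&\to(y,y,y,y,y)&&\text{with probability }4\gamma,\\
(x,x,x,y,y)&\to(y,x,x,y,y)&&\text{with probability }5\cdot53\gamma,\\
(x,y,y,y,y)&\to(y,y,y,y,y)&&\text{with probability }5\cdot24\gamma.
\end{align*}
With the remaining probability, the configuration does not change. This rule is centred by symmetry. It satisfies (I1) and has positive diagonal, so it is irreducible. Its scheme is the edge scheme with
\begin{align*}
\Phi(a,b)&=\gamma\big(4a^5+53a^3b^2+24ab^4-4b^5-53a^2b^3-24a^4b\big)\\
&=\gamma\,(a-b)(a-2b)^2(2a-b)^2 .
\end{align*}
Thus $A=\frac\gamma5I$ is positive definite, while $\Phi(1,\frac12)=0$. For instance, the law $p(x)=3^{-d}\prod_i2^{-|x\cdot e_i|}$ is stationary.
\end{proof}

\end{document}
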